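# A short proof of the ground-state dichotomy for the focusing stochastic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millet and Roudenko extended the ground-state dichotomy for the focusing nonlinear Schrödinger equation to equations with noise. We give a short proof. The existence half is Wald's identity. The blow-up half is pathwise and uses the virial identity twice. For multiplicative noise we obtain their whole dichotomy, with weaker hypotheses and stronger conclusions. For additive noise we strengthen all of their existence theorems, but we recover their blow-up theorem only under extra hypotheses.

## 1. Introduction

### 1.1 Setting

Let $2/n\le\sigma<2/(n-2)^+$. On $\mathbb R^n$ consider

$$
i\,du-(\Delta u+|u|^{2\sigma}u)\,dt=
\begin{cases}u\circ dW&\text{(multiplicative noise)},\\ dW&\text{(additive noise)}.\end{cases}
$$

Here $W=\sum_k\phi_kB_k$, the $B_k$ are independent real $(\mathcal F_t)$-Brownian motions, and $\phi_k=\phi e_k$ for an operator $\phi\ne0$ and an orthonormal basis $(e_k)$ of $L^2$. The standing hypotheses are those of [MR].

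* **Multiplicative noise.** The operator $\phi$ is real, Hilbert–Schmidt into $H^1$, and $\gamma$-radonifying into $W^{1,\kappa}$ for some $\kappa>2n$. Also $M_\phi:=\|\sum_k|\nabla\phi_k|^2\|_\infty<\infty$, and $\sigma\ge\frac12$ if $n\ge4$.
* **Additive noise.** The $\phi_k$ are complex and $\varepsilon_1:=\sum_k\|\phi_k\|_{H^1}^2<\infty$. We put
$$\varepsilon_0=\sum_k\|\phi_k\|_2^2,\qquad \varepsilon_\Sigma=\varepsilon_1+\sum_k\|x\phi_k\|_2^2,\qquad F_\phi=\sum_k|\phi_k|^2 .$$

For $v\in H^1$ write

$$
M=\|v\|_2^2,\quad K=\|\nabla v\|_2^2,\quad U=\frac{\|v\|_{2\sigma+2}^{2\sigma+2}}{\sigma+1},\quad H=\frac{K-U}2,\quad S=2H+M,
$$

so that $\|v\|_{H^1}^2=K+M$. On $\Sigma=\{v\in H^1:xv\in L^2\}$ put $V=\|xv\|_2^2$ and $G=\operatorname{Im}\int v\,x\cdot\nabla\bar v$.

Let $Q$ be the ground state of $\Delta Q-Q+Q^{2\sigma+1}=0$. For $\sigma>2/n$ let $s_c=\frac n2-\frac1\sigma$ and $\alpha=\frac{1-s_c}{s_c}$. The thresholds at mass $m>0$ are

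$$
K^*(m)=K(Q)\big(M(Q)/m\big)^\alpha,\qquad H^*(m)=H(Q)\big(M(Q)/m\big)^\alpha .
$$

The datum $u_0$ is any $\mathcal F_0$-measurable $H^1$-valued random variable, with no moment assumptions. The lifespan of the solution is $\tau^*$. We write $\mathbb P_0,\mathbb E_0$ for conditioning on $\mathcal F_0$, and $M_t=M(u(t))$, $H_t=H(u(t))$, and so on. We set $\inf\emptyset=\infty$.

### 1.2 Previous results

Without noise, Weinstein [W] proved global existence for $\sigma=2/n$ and $M_0<M(Q)$. For $\sigma>2/n$ and $H_0<H^*(M_0)$, Holmer and Roudenko [HR], following Kenig and Merle [KM], proved a dichotomy. The solution is global if $K_0<K^*(M_0)$. It blows up if $K_0>K^*(M_0)$ and $u_0\in\Sigma$.

With noise, de Bouard and Debussche [BD02, BD03, BD05] developed the local theory and the Itô formulas. They also obtained blow-up with positive probability for negative energy, and for general smooth data when the noise is smooth and nondegenerate. Large deviation bounds for early blow-up are in [Ga, FW].

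Millet and Roudenko [MR] gave the stochastic versions of the threshold theorems, in the nine statements listed in §1.4. On the existence side they bound the lifespan from below. On the other side they state that $\mathbb P(\tau^*\le T)>0$ for large $T$ and small noise. Their sequel [MR2] treats the energy-critical equation. I know of no other proof of the results of [MR].

### 1.3 Results

**Theorem 1 (critical case).** *Let $\sigma=2/n$. Almost surely on $\{M_0<M(Q)\}$:*

*(a) for multiplicative noise, $\tau^*=\infty$;*

*(b) for additive noise, $\mathbb E_0\tau^*\ge (M(Q)-M_0)/\varepsilon_0$.*

**Theorem 2 (existence side).** *Let $\sigma>2/n$.*

*(a) For multiplicative noise, let $\rho=\inf\{t<\tau^*:K_t\ge K^*(M_0)\}$. Almost surely on $\{M_0>0,\ K_0<K^*(M_0),\ H_0<H^*(M_0)\}$,*
$$\rho\le\tau^*\qquad\text{and}\qquad \mathbb E_0\rho\ge\frac{2\,(H^*(M_0)-H_0)}{M_\phi M_0}.$$

*(b) For additive noise, let $\rho=\inf\{t<\tau^*:\|u(t)\|_{H^1}\ge\|Q\|_{H^1}\}$. Almost surely on $\{\|u_0\|_{H^1}<\|Q\|_{H^1},\ S_0<S(Q)\}$,*
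$$\rho\le\tau^*\qquad\text{and}\qquad \mathbb E_0\rho\ge\frac{S(Q)-S_0}{\varepsilon_1}.$$

For $\sigma>2/n$, the blow-up region is the open set

$$\mathcal B=\{v\in\Sigma\setminus\{0\}:\ H(v)<H^*(M(v)),\ \ K(v)>K^*(M(v))\}.$$

For $v\in\mathcal B$ let $T(v)$ be the unique positive root of

$$g_v(t)=V(v)+4G(v)t-4n\sigma\big(H^*(M(v))-H(v)\big)t^2 .$$

This is the bound that the virial argument gives for the lifespan without noise.

**Theorem 3 (blow-up side).** *Let $\sigma>2/n$, let $\mathcal K\subset\mathcal B$ be compact in $\Sigma$, and let $T>\max_{\mathcal K}T(v)$. There is $c=c(n,\sigma,\mathcal K,T)>0$ such that, whenever $u_0\in\Sigma$ a.s.,*
$$\mathbb P(\mathcal E)\le4e^{-c/\varepsilon}$$
*in each of the following cases.*

*(a) The noise is multiplicative, $\mathcal E=\{u_0\in\mathcal K,\ \tau^*>T\}$, and $\varepsilon=M_\phi$.*

*(b) The noise is additive, $\sigma\le1$, $\mathcal E$ is as in (a), and $\varepsilon=\varepsilon_\Sigma+\|F_\phi\|_{L^{1/(1-\sigma)}}$.*

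*(c) The noise is additive, $R\ge1$, $\mathcal E=\{u_0\in\mathcal K,\ \tau^*>T,\ \sup_{t\le T}\|u(t)\|_{H^1}\le R\}$, and $\varepsilon=R^{2\sigma}\varepsilon_\Sigma$.*

### 1.4 What is new

The comparisons in this table are verified in §5 and §6.

| Theorem of [MR] | Subject | Result here |
|---|---|---|
| 3.6, 3.7 | critical, multiplicative | Theorem 1(a): no moments, no uniform mass gap |
| 4.4 | critical, additive | Theorem 1(b): time at least $19$ times longer |
| 3.8, 3.9 | existence side, multiplicative | Theorem 2(a): time at least $18n$ times longer |
| 4.7 | existence side, additive | Theorem 2(b): more data, time at least $36$ times longer |
| 5.2, 5.4 | blow-up, multiplicative | Theorem 3(a): probability close to $1$, explicit time, no moments |
| 5.9 | blow-up, additive | **Only in part:** Theorem 3(b), (c) |

The proofs in [MR] estimate expected suprema by Davis's inequality. For blow-up they add gradient cut-offs, Gronwall's lemma in expectation, and case distinctions on moments of stopping times. Each kind of noise and of data is treated separately.

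None of this is needed here. For existence, we evaluate the energy at the exit time, where its martingale part has mean zero.

For blow-up, the difficulty is that the quadratic variation of the energy involves $\int K_t\,dt$, and $K_t$ is unbounded. However, if the solution survives until time $T$, the virial identity bounds this integral up to any earlier time. The energy is then almost conserved, and a second use of the virial identity gives a contradiction.

**Credit.** The barriers are those of [W, HR] and the potential well of Payne and Sattinger [PS]. The convexity argument is Glassey's [Gl]. That the virial identity bounds $\int(T-t)K_t\,dt$ is a known deterministic observation, usually attributed to Merle. Absorbing a quadratic variation into a term of good sign by (7) below is a standard device for stochastic Navier–Stokes equations; see for example [HM].

## 2. Standard inputs

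Apart from textbook martingale theory, these are inputs that [MR] also takes from the literature.

### 2.1 Local theory and Itô formulas

There is a unique solution $u\in C([0,\tau^*);H^1)$, where $\tau^*>0$ is a stopping time. If $\tau^*<\infty$, then $\|u(t)\|_{H^1}$ is unbounded on $[0,\tau^*)$ [BD03, Theorems 3.1 and 4.1].

Put $D=2K-n\sigma U$. The following formulas hold on $[0,\tau^*)$. For multiplicative noise,

$$
\begin{aligned}
dM&=0,\qquad dV=4G\,dt,\\
dH&=\tfrac12\sum_k\|u\nabla\phi_k\|_2^2\,dt-\sum_k\Big(\operatorname{Im}\!\int\bar u\,\nabla u\cdot\nabla\phi_k\Big)dB_k,\\
dG&=D\,dt+\sum_k\Big(\int|u|^2\,x\cdot\nabla\phi_k\Big)dB_k .
\end{aligned}
$$

For additive noise,

$$
\begin{aligned}
dM&=\varepsilon_0\,dt+2\sum_k\Big(\operatorname{Im}\!\int\bar u\phi_k\Big)dB_k,\\
dH&=\big(\tfrac12(\varepsilon_1-\varepsilon_0)-J\big)dt+\sum_k\Big(\operatorname{Im}\!\int\big(\nabla\bar u\cdot\nabla\phi_k-|u|^{2\sigma}\bar u\phi_k\big)\Big)dB_k,\\
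dV&=\Big(4G+\sum_kV(\phi_k)\Big)dt+2\sum_k\Big(\operatorname{Im}\!\int|x|^2\bar u\phi_k\Big)dB_k,\\
dG&=\Big(D+\sum_kG(\phi_k)\Big)dt+\sum_k\Big(\operatorname{Re}\!\int\bar u\,(2x\cdot\nabla\phi_k+n\phi_k)\Big)dB_k .
\end{aligned}
$$

Here $J\ge0$ is the Itô correction of the convex functional $U/2$.

The formulas for $M$ and $H$ are [BD03, Propositions 3.2, 3.3, 4.4, 4.5]. Those for $V$ and $G$ require $u_0\in\Sigma$, and also $\varepsilon_\Sigma<\infty$ for additive noise. They are [BD05, Proposition 3.2] and [BD02, Lemma 2.2]. The paper [BD05] is written for $n\le3$. Like [MR], we use the same two formulas for $n=4,5$; see also [ZDC] for general dimension.

For $X\in\{M,H,V,G\}$ let $N^X$ be the martingale part of $X_t$, and write $d\langle N^X\rangle=b_X\,dt$. The Cauchy–Schwarz inequality gives, for multiplicative noise,

$$b_M=b_V=0,\qquad b_H\le M_\phi MK,\qquad b_G\le M_\phi MV. \tag{1}$$

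For additive noise it gives

$$b_M\le4\varepsilon_0M,\quad b_V\le4\varepsilon_\Sigma V,\quad b_G\le\varepsilon_1(8V+2n^2M),\quad b_H\le2\varepsilon_1K+2(\sigma+1)\Lambda U, \tag{2}$$

where $\Lambda=\int|u|^{2\sigma}F_\phi$. By the Hölder and Sobolev inequalities,

$$\Lambda\le C_{n,\sigma}\,\varepsilon_1\|u\|_{H^1}^{2\sigma},\qquad\text{and}\qquad \Lambda\le\|F_\phi\|_{L^{1/(1-\sigma)}}M^\sigma\ \text{ if }\sigma\le1. \tag{3}$$

### 2.2 The ground state

Let $p=n\sigma/2\ge1$ and $q=\sigma+1-p>0$. If $p>1$, then $\alpha=q/(p-1)$. The sharp Gagliardo–Nirenberg inequality and the Pohozaev identities [W] read

$$\frac{U(v)}{U(Q)}\le\Big(\frac{K(v)}{K(Q)}\Big)^p\Big(\frac{M(v)}{M(Q)}\Big)^q,\qquad K(Q)=pU(Q),\qquad M(Q)=qU(Q). \tag{4}$$

We will use two ways of writing $D=2K-2pU$:

$$D=2(p+1)H-(p-1)(K+U)=4pH-2(p-1)K. \tag{5}$$

### 2.3 Martingales

Our local martingales are continuous and defined on $[0,\tau^*)$. Standard facts [RY] apply to them after stopping at $j\wedge\inf\{t<\tau^*:\|u(t)\|_{H^1}\ge j\}$ and letting $j\to\infty$.

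A nonnegative local martingale $Z$ satisfies the maximal inequality

$$\mathbb P_0(\exists t<\tau^*:\ Z_t\ge\lambda)\le Z_0/\lambda . \tag{6}$$

Let $N$ be a local martingale with $N_0=0$, and let $x,y>0$ be $\mathcal F_0$-measurable. Taking $Z=\exp(2yN-2y^2\langle N\rangle)$ in (6) gives

$$\mathbb P_0\big(\exists t<\tau^*:\ N_t\ge x+y\langle N\rangle_t\big)\le e^{-2xy}. \tag{7}$$

## 3. Existence

**Lemma 4 (barriers).** *Let $v\in H^1$.*

*(a) If $p=1$, then $2H(v)\ge\big(1-(M(v)/M(Q))^\sigma\big)K(v)$.*

*(b) If $p>1$, $M(v)\le m$ and $K(v)=K^*(m)$, then $H(v)\ge H^*(m)$.*

*(c) If $\|v\|_{H^1}=\|Q\|_{H^1}$, then $S(v)\ge S(Q)$.*

*Proof.* (a) This is (4), since now $q=\sigma$ and $K(Q)=U(Q)$.

(b) Put $r=M(Q)/m$. Then $K(v)=r^\alpha K(Q)$, and (4) gives $U(v)\le r^{\alpha p-q}U(Q)=r^\alpha U(Q)$.

(c) By (4) and the weighted AM–GM inequality,
$$\Big(\frac{U(v)}{U(Q)}\Big)^{\frac1{p+q}}\le\frac{K(v)+M(v)}{(p+q)U(Q)}=\frac{\|v\|_{H^1}^2}{\|Q\|_{H^1}^2}=1 .$$
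Now use $S=\|\cdot\|_{H^1}^2-U$. ∎

**Lemma 5 (Wald's identity).** *Let $\rho\le\tau^*$ be a stopping time with $\rho<\tau^*$ on $\{\rho<\infty\}$. Let $N$ be a local martingale with $N_0=0$, and let $a,b,d>0$ be $\mathcal F_0$-measurable. Suppose that a process $X$ satisfies*
$$X_t\le X_0+at+N_t\quad\text{and}\quad\langle N\rangle_t\le bt\qquad\text{for all finite }t\le\rho,$$
*and that $X_\rho\ge X_0+d$ on $\{\rho<\infty\}$. Then $\mathbb E_0\rho\ge d/a$. Moreover, for $0<T<d/a$,*
$$\mathbb P_0(\rho\le T)\le\exp\Big(-\frac{(d-aT)^2}{2bT}\Big). \tag{8}$$
*If the hypotheses hold only on an event of $\mathcal F_0$, the conclusions hold on that event.*

*Proof.* On the $\mathcal F_0$-event $\{b\,\mathbb E_0\rho\le j\}$, the time $\rho$ is finite and $\langle N\rangle_\rho$ is integrable. So $\mathbb E_0N_\rho=0$ there, and $d\le a\rho+N_\rho$ gives $d\le a\,\mathbb E_0\rho$. Outside the union of these events, $\mathbb E_0\rho=\infty$.

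If $\rho\le T$, then $N_\rho\ge r:=d-aT$ and $\langle N\rangle_\rho\le bT$. Hence $N_\rho\ge\frac r2+\frac r{2bT}\langle N\rangle_\rho$, and (7) gives (8). ∎

**Proof of Theorem 2.** In both cases $u$ is bounded in $H^1$ on $[0,\rho\wedge\tau^*)$. Therefore $\tau^*<\infty$ forces $\rho<\tau^*$.

(a) By continuity and Lemma 4(b), $H_\rho\ge H^*(M_0)$ when $\rho<\infty$. By (1), Lemma 5 applies to $X=H$ with
$$a=\tfrac12M_\phi M_0,\qquad b=M_\phi M_0K^*(M_0),\qquad d=H^*(M_0)-H_0 .$$

(b) By continuity and Lemma 4(c), $S_\rho\ge S(Q)$ when $\rho<\infty$. The drift of $S=2H+M$ is at most $\varepsilon_1$. By (2) and (3), Lemma 5 applies to $X=S$ with $a=\varepsilon_1$, $b=C_{n,\sigma}\varepsilon_1$ and $d=S(Q)-S_0$. ∎

By (8), the probability of exit before a fixed time also tends to zero exponentially fast with the noise.

**Proof of Theorem 1.** Fix $m<M(Q)$, work on $\{M_0<m\}$, and let $\rho=\inf\{t<\tau^*:M_t\ge m\}$. By Lemma 4(a) and the formula for $dH$, there are constants $\mu,a>0$ such that
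$$0\le\mu K_t\le H_t\le H_0+at+N^H_t\qquad(t\le\rho,\ t<\tau^*).$$
For each integer $T$, the process $H_0+aT+N^H_{t\wedge\rho\wedge T}$ is thus a nonnegative local martingale. By (6) it is a.s. bounded. So $u$ is bounded in $H^1$ on $[0,T\wedge\rho\wedge\tau^*)$, and again $\tau^*<\infty$ forces $\rho<\tau^*$.

For multiplicative noise $\rho=\infty$, so $\tau^*=\infty$. For additive noise, apply Lemma 5 to $X=M$ with $a=\varepsilon_0$, $b=4\varepsilon_0m$ and $d=m-M_0$. This gives $\mathbb E_0\tau^*\ge(m-M_0)/\varepsilon_0$. In both cases let $m\uparrow M(Q)$ along a sequence. ∎

## 4. Blow-up

Fix $\mathcal K$ and $T$ as in Theorem 3, and fix $T'$ with $\max_{\mathcal K}T(v)<T'<T$. In this section, constants $C$ and smallness conditions depend only on $n,\sigma,\mathcal K,T,T'$.

By compactness, $M,H,V,G$ are bounded on $\mathcal K$. The quantities $M(v)$, $H^*(M(v))-H(v)$ and $-g_v(T')$ have positive lower bounds there.

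For a path $u$ on $[0,T]$ put
$$A_t=\int_0^t(K_s+U_s)\,ds,\qquad \bar V=\sup_{t\le T}V_t .$$

The next statement involves neither probability nor the equation.

**Proposition 6.** *If $\eta>0$ is small enough, no path $u\in C([0,T];H^1)$ with $u(0)\in\mathcal K$ and $\bar V<\infty$ satisfies the following three inequalities for all $t\le T$:*

$$M_t\le M_0+\eta, \tag{9}$$

$$H_t\le H_0+\eta(1+A_t), \tag{10}$$

$$V_t\le V_0+4G_0t+4\int_0^t(t-s)D_s\,ds+\eta(1+\bar V). \tag{11}$$

*Proof.* Suppose that $u$ is such a path.

*Step 1: the virial inequality bounds $A$.* By (10) and the first form of $D$ in (5),
$$D_s\le C+2(p+1)\eta A_s-(p-1)A_s' .$$
Also $\int_0^t(t-s)A'_s\,ds=\int_0^tA_s\,ds$ and $\int_0^t(t-s)A_s\,ds\le T\int_0^tA_s\,ds$. Take $\eta\le\frac12$ with $4(p+1)T\eta\le p-1$. Then (11) gives
$$V_t+2(p-1)\int_0^tA_s\,ds\le C+\tfrac12\bar V\qquad(t\le T).$$
Hence $\bar V\le C$ and $\int_0^TA_s\,ds\le C$. Since $A$ is nonnegative and nondecreasing, $(T-T')A_{T'}\le C$. Thus (10) improves to
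$$H_t\le H_0+C\eta\qquad(t\le T').$$

*Step 2: Glassey's argument.* Let $m=M_0+\eta$. Then $H^*(m)\ge H^*(M_0)-C\eta$. So for small $\eta$,
$$H^*(m)-H_t\ge H^*(M_0)-H_0-C\eta>0\qquad(t\le T').$$
By (9) and Lemma 4(b), $K_t\ne K^*(m)$ on $[0,T']$. Since $K_0>K^*(M_0)>K^*(m)$, continuity gives $K_t>K^*(m)$ on $[0,T']$.

By (4) we have $D(Q)=0$, so $2(p-1)K^*(m)=4pH^*(m)$. The second form of $D$ in (5) now gives
$$D_t\le-4p\big(H^*(m)-H_t\big)\le-4p\big(H^*(M_0)-H_0\big)+C\eta\qquad(t\le T').$$
Insert this and $\bar V\le C$ into (11) at $t=T'$. Since $8p=4n\sigma$, we get
$$0\le V_{T'}\le g_{u(0)}(T')+C\eta .$$
The right side is negative for small $\eta$, a contradiction. ∎

**Proof of Theorem 3.** Let $\theta\in(0,1]$ be small, as specified below, and put $c=\theta^2$. If $\varepsilon>\theta$, then $4e^{-c/\varepsilon}>1$ and there is nothing to prove. So assume $\varepsilon\le\theta$.

By (7), outside an event of probability at most $4e^{-2\theta^2/\varepsilon}$ we have

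$$N^X_t\le\theta+\frac\theta\varepsilon\int_0^tb_X\,ds\qquad\text{for all }t<\tau^*,\ X\in\{M,H,V,G\}. \tag{12}$$

It suffices to show that no sample path in $\mathcal E$ satisfies (12). Suppose that one does. Define its deviations from the deterministic identities by
$$
\begin{aligned}
r_M(t)&=M_t-M_0,& r_V(t)&=V_t-V_0-4\int_0^tG_s\,ds,\\
r_H(t)&=H_t-H_0,& r_G(t)&=G_t-G_0-\int_0^tD_s\,ds .
\end{aligned}
$$
By §2.1, the drift of each $r_X$ is at most $C\varepsilon\le C\theta$. So (12) gives

$$r_X(t)\le C\theta+\frac\theta\varepsilon\int_0^tb_X\,ds\qquad(t\le T). \tag{13}$$

Let $\bar M=\max_{t\le T}M_t$. Since $b_M\le4\varepsilon M$, (13) gives $\bar M\le M_0+C\theta+4\theta T\bar M$. For $\theta\le1/(8T)$ it follows that $\bar M\le C$, and then $r_M\le C\theta$.

In cases (b) and (c), (3) now gives $\Lambda\le C\varepsilon$ on $[0,T]$. Therefore, in all three cases, (1) and (2) give
$$b_H\le C\varepsilon(K+U),\qquad b_V+b_G\le C\varepsilon(1+V).$$
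By (13),
$$r_H(t)\le C\theta(1+A_t),\qquad r_V(t),\,r_G(t)\le C\theta(1+\bar V).$$
Here $\bar V<\infty$, because $V_t$ is continuous on $[0,\tau^*)$. Finally,
$$V_t=V_0+4G_0t+4\int_0^t(t-s)D_s\,ds+4\int_0^tr_G(s)\,ds+r_V(t).$$
So the path satisfies (9)–(11) with $\eta=C\theta$. For small $\theta$ this contradicts Proposition 6. ∎

## 5. Recovering the theorems of Millet and Roudenko

We use repeatedly that $\mathbb E\tau^*>T$ implies $\mathbb P(\tau^*>T)>0$. Below, $\beta,\gamma\in(0,1)$.

**Theorems 3.6 and 3.7** assert a.s. global existence when $M_0\le\beta^2M(Q)$. They are contained in Theorem 1(a).

**Theorem 4.4** assumes $M_0\le\beta^2M(Q)$. It asserts $\mathbb E\tau^*\ge T^*$, and $\mathbb P(\tau^*>T)>0$ for $T<T^*$, where
$$T^*=\frac{z(1-\beta^2-z)}{9+z}\,\frac{M(Q)}{\varepsilon_0},\qquad z=3\sqrt{10-\beta^2}-9\in(0,\tfrac12).$$
Theorem 1(b) gives $\mathbb E\tau^*\ge(1-\beta^2)M(Q)/\varepsilon_0\ge19\,T^*$.

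**Theorems 3.8 and 3.9** assume $H_0\le\beta H^*(M_0)$ and $K_0<K^*(M_0)$. By (4), $H(Q)=\frac{s_c}{2(1-s_c)}M(Q)$. Since $1+\alpha=1/s_c$, Theorem 2(a) gives
$$\mathbb E_0\tau^*\ge L\,M_0^{-1/s_c},\qquad L=\frac{s_c(1-\beta)}{1-s_c}\,\frac{M(Q)^{1/s_c}}{M_\phi}.$$
This also holds where $u_0=0$, since then $u\equiv0$. Jensen's inequality gives $\mathbb E\tau^*\ge L/\mathbb E(M_0^{1/s_c})$. If $M_0>0$ a.s., we also get $\mathbb E(\tau^*M_0^{1/s_c})\ge L$.

The lifespan assertions of [MR] follow from these bounds with $L$ replaced by
$$L'=\frac{9\big(\sqrt{n+2s_c(1-\beta)/9}-\sqrt n\big)^2}{2(1-s_c)}\,\frac{M(Q)^{1/s_c}}{M_\phi}.$$
Since $\sqrt{n+x}-\sqrt n\le x/(2\sqrt n)$, we have $L'\le\frac{s_c(1-\beta)}{18n}L$.

Theorem 3.8 also asserts that $K_t\le K^*(M_0)$ until $H_t$ first reaches $\delta H^*(M_0)$, for any $\delta\in(\beta,1)$. By Lemma 4(b), that time is at most $\rho$, so this bound holds too.

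**Theorem 4.7** assumes $M_0\le\beta^2M(Q)$, $H_0\le\gamma H(Q)$, $K_0<K(Q)$ and $\beta^2+\gamma<1$. It asserts $\mathbb P(\tau^*>T)>0$ for $T<\tilde T$, where
$$\tilde T=\Big(\frac{2f}{b+\sqrt{b^2+fh}}\Big)^2 .$$
The explicit constants there satisfy $b\ge0$, $0<f\le1-\beta^2$ and $h\ge144\,\varepsilon_1/M(Q)$. Hence $\tilde T\le4f/h\le(1-\beta^2)M(Q)/(36\varepsilon_1)$.

The first three hypotheses give $\|u_0\|_{H^1}<\|Q\|_{H^1}$ and $S(Q)-S_0\ge(1-\beta^2)M(Q)$. So Theorem 2(b) gives
$$\mathbb E\tau^*\ge(1-\beta^2)M(Q)/\varepsilon_1\ge36\,\tilde T .$$
The first inequality does not need $\beta^2+\gamma<1$.

**Theorems 5.2 and 5.4** assert that $\mathbb P(\tau^*\le T)>0$ for $T$ large and $M_\phi$ small. Their hypotheses imply $u_0\in\mathcal B$ a.s.

If $u_0$ is deterministic, take $\mathcal K=\{u_0\}$ in Theorem 3(a). For every $T>T(u_0)$,
$$\mathbb P(\tau^*\le T)\ge1-4e^{-c/M_\phi}.$$

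If $u_0$ is random, its law is a Borel probability measure on the separable Hilbert space $\Sigma$, hence inner regular. Given $\delta>0$, choose a compact $\mathcal K\subset\mathcal B$ with $\mathbb P(u_0\in\mathcal K)\ge1-\delta$. For every $T>\max_{\mathcal K}T(v)$,
$$\mathbb P(\tau^*\le T)\ge1-\delta-4e^{-c/M_\phi}.$$
In both cases $T$ and $c$ are independent of $\phi$. This proves both theorems.

## 6. What is not recovered

Theorem 5.9 of [MR] concerns additive noise and deterministic $u_0\in\mathcal B$. It states that $\mathbb P(\tau^*\le T)>0$ for $T$ large and $\varepsilon_\Sigma$ small. **I do not prove it in that generality.**

Theorem 3(b) proves it, with probability close to one, when $\sigma\le1$ and $\|F_\phi\|_{L^{1/(1-\sigma)}}$ is also small. This covers the three-dimensional cubic equation and every intercritical power in dimensions $n\ge4$, for small noise with small $\|F_\phi\|_\infty$.

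In the remaining cases, Theorem 3(c) shows only that, with high probability, the $H^1$ norm exceeds any level $R\ll\varepsilon_\Sigma^{-1/(2\sigma)}$ by time $T$. The obstacle is the factor $\Lambda$ in (2), which the mass no longer controls. For negative energy, [BD05, Remark 4.4] says that the restriction on $\sigma$ in [BD02] can be removed, but gives no details. I have not relied on that remark.

I also could not fill these cases by the method of [MR]. The proofs of their Theorems 5.2, 5.4 and 5.9 choose a time and gradient cut-offs from the law of the solution, so these choices depend on $\phi$. They then require $\phi$ to be small in terms of those choices. I do not see how to order the two steps consistently. Proposition 6 avoids the issue in cases (a) and (b), because it uses no cut-off.

## References

[BD02] A. de Bouard, A. Debussche, *On the effect of a noise on the solutions of the focusing supercritical nonlinear Schrödinger equation*, Probab. Theory Related Fields 123 (2002), 76–96.

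[BD03] A. de Bouard, A. Debussche, *The stochastic nonlinear Schrödinger equation in $H^1$*, Stochastic Anal. Appl. 21 (2003), 97–126.

[BD05] A. de Bouard, A. Debussche, *Blow-up for the stochastic nonlinear Schrödinger equation with multiplicative noise*, Ann. Probab. 33 (2005), 1078–1110.

[FW] C. Fan, J. Wang, *On blow up NLS with a multiplicative noise*, arXiv:2601.19330.

[Ga] E. Gautier, *Uniform large deviations for the nonlinear Schrödinger equation with multiplicative noise*, arXiv:math/0412319.

[Gl] R. T. Glassey, *On the blowing up of solutions to the Cauchy problem for nonlinear Schrödinger equations*, J. Math. Phys. 18 (1977), 1794–1797.

[HM] M. Hairer, J. C. Mattingly, *Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing*, Ann. of Math. 164 (2006), 993–1032.

[HR] J. Holmer, S. Roudenko, *On blow-up solutions to the 3D cubic nonlinear Schrödinger equation*, Appl. Math. Res. Express (2007), abm004.

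[KM] C. E. Kenig, F. Merle, *Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schrödinger equation in the radial case*, Invent. Math. 166 (2006), 645–675.

[MR] A. Millet, S. Roudenko, *Well-posedness of the focusing stochastic nonlinear Schrödinger equation: $L^2$-critical and supercritical cases*, arXiv:2511.07072.

[MR2] A. Millet, S. Roudenko, *The energy-critical stochastic nonlinear Schrödinger equation: well-posedness and blow-up*, arXiv:2604.14852.

[PS] L. E. Payne, D. H. Sattinger, *Saddle points and instability of nonlinear hyperbolic equations*, Israel J. Math. 22 (1975), 273–303.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[W] M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983), 567–576.

[ZDC] Q. Zhang, J. Duan, Y. Chen, *Global solution and blow-up of the stochastic nonlinear Schrödinger system*, arXiv:1912.01488.
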